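\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\I}{\infty}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}
\title[Trudinger-Moser with an arbitrary lower order term]{Trudinger-Moser inequality on the whole space with an arbitrary lower order term}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Trudinger-Moser inequality, exact growth, concentration level, extremal functions.}
\subjclass[2020]{46E35, 35A23, 35J20}

\begin{abstract}
Ibrahim, Masmoudi and Nakanishi characterized the nonlinear integrals that are bounded by the $L^2$ mass under the critical Dirichlet constraint in the plane. We solve the same problem in every dimension $N\ge2$, with the mass replaced by $\int f(u)$ for an arbitrary Borel function $f\ge0$. One function $\mu_f$ gives necessary and sufficient conditions for boundedness and, under mild assumptions, for compactness. It determines the best constant up to the factor $100N$. For monotone subcritical $f$ we also find the exact concentration level and prove that the inequality with the optimal growth $\mu_f$ has a maximizer.
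\end{abstract}
\maketitle

\section{Introduction}

The Sobolev embedding breaks down at the exponent $N\ge 2$: a function with gradient in $L^N(\R^N)$ need not be bounded. It is exponentially integrable \cite{Tr}, and Moser \cite{Mo} found the largest admissible exponent. Put $q=N/(N-1)$, $\alpha_N=N|S^{N-1}|^{1/(N-1)}$ and
\[
X=\Big\{u\in W^{1,N}_{loc}(\R^N):\ \|\nabla u\|_{L^N}^N\le\alpha_N^{N-1},\ \ |\{|u|>s\}|<\I\ \text{ for all } s>0\Big\}.
\]
For $N=2$ the constraint is $\|\nabla u\|_{L^2}^2\le4\pi$. Other energy levels are obtained by multiplying $u$ by a constant.

\begin{prop}[\cite{Mo}]\label{moser}
Every $u\in X$ satisfies $\int_{\{u\ne0\}}e^{|u|^q}dx\le C_N|\{u\ne0\}|$.
\end{prop}

This says nothing when the support has infinite measure. The first remedies were to lower the exponent \cite{AT} or to strengthen the constraint \cite{Ruf}. Ibrahim, Masmoudi and Nakanishi changed neither, and found which nonlinearities the $L^2$ norm controls.

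\begin{prop}[\cite{IMN}]\label{imn}
Let $N=2$ and let $g:\R\to[0,\I)$ be continuous. Then $\int g(u)dx\le C\|u\|_{L^2}^2$ on $X$ if and only if $s^2e^{-s^2}g(s)$ is bounded as $|s|\to\I$ and $s^{-2}g(s)$ is bounded as $s\to0$. The integral is continuous along radial, weakly $H^1$-convergent sequences in $X$ if and only if both quantities tend to zero.
\end{prop}

Masmoudi and Sani \cite{MS} extended this to $L^N(\R^N)$. Lam, Lu and Zhang \cite{LLZ} treated $L^r(\R^N)$, $r\ge1$, where the exact growth is $e^{|s|^q}|s|^{-r/(N-1)}$. There are versions for higher order operators and other geometries \cite{MS4,MQ}, and for anisotropic norms \cite{FM}; the last paper also discusses attainability. In the plane, Ibrahim, Masmoudi, Nakanishi and Sani \cite{IMNS} computed the concentration level and a sharp threshold for the existence of maximizers. In these works the controlling quantity is a Lebesgue norm, possibly weighted, or the measure of the support. We ask:
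\[
\text{\it Which growth is controlled by $\int f(u)\,dx$ for a general function $f$?}
\]
The answer can look quite different from the power case. Here is an example.

\begin{prop}\label{example}
Let $N=2$. Every $u\in X$ satisfies
\[
\int_{\{|u|\ge1\}}|u|^{1/2}\exp\Big(u^2-\frac83|u|^{1/2}\Big)dx\le C\int_{\R^2}e^{-1/|u|}dx.
\]
This fails if the left integrand is multiplied by a function of $|u|$ which is unbounded at infinity.
\end{prop}

From now on $f,g:\R\to[0,\I)$ are Borel functions with $f(0)=g(0)=0$, and
\[
F(u)=\int_{\R^N}f(u)dx,\qquad G(u)=\int_{\R^N}g(u)dx.
\]
For $h\ne0$, let $\mu_f(h)$ be the least cost of a plateau of height $h$ and unit volume:
\begin{equation}\label{mu}
\mu_f(h)=\inf\{F(u):\ u\in X,\ |\{u=h\}|\ge1\}.
\end{equation}
Our main theorem says that testing on plateaus is always enough.

\begin{thm}\label{main}
Let $N\ge2$.

\noindent{\bf (B)} Boundedness. For arbitrary $f$ and $g$, the following are equivalent.
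\begin{enumerate}
\item There is $A>0$ such that $g(h)\le A\mu_f(h)$ for all $h\neq0$.
\item There is $S>0$ such that $G(u)\le SF(u)$ for all $u\in X$.
\end{enumerate}
The infima $A(f,g)$ and $S(f,g)$ of these constants satisfy
\begin{equation}\label{AS}
A(f,g)\le S(f,g)\le100N\,A(f,g).
\end{equation}
If (1) fails, there are radial $u_n\in X$ with $F(u_n)\to0$ and $G(u_n)\to\I$.

\noindent{\bf (C)} Compactness. Suppose that $f$ is locally bounded and $\inf_{|s|\ge\delta}f(s)>0$ for every $\delta>0$. Then the following are equivalent.
\begin{enumerate}\setcounter{enumi}{2}
\item $g$ is continuous, and $g(h)/\mu_f(h)\to0$ as $h\to0$ and as $|h|\to\I$.
\item If $u_n,u\in X$, $\sup_nF(u_n)<\I$ and $u_n\to u$ in measure on $\R^N$, then $g(u_n)\to g(u)$ in $L^1(\R^N)$.
\end{enumerate}
If (3) fails, then (4) fails for a radial sequence.
\end{thm}

We call $f$ \emph{subcritical} if it is even, if it is positive, continuous and nondecreasing on $(0,\I)$, and if $f(s)\le Ce^{\beta|s|^q}$ for some $\beta<1$. The indicator of $\{s\neq 0\}$ is an example. For such $f$ the loss of compactness can be computed exactly, with constants that do not depend on $f$. Put
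\[
H=\sum_{k=1}^{N-1}\frac1k,\qquad\Gamma_N=e^{H},\qquad\theta_N=\frac N2\sum_{k=1}^{N-1}\frac1{k^2}.
\]

\begin{thm}\label{level}
Let $f$ be subcritical. Let $g$ be even and continuous on $(0,\I)$, with finite limits $g_0=\lim_{s\to0}g/f$ and $g_\I=\lim_{s\to\I}g/\mu_f$.

\noindent{\bf (L)} Level. The maximum of $\limsup G(u_n)$, over the sequences $u_n\in X$ with $F(u_n)\le1$ and $u_n\to0$ in measure, equals $g_0+g_\I\Gamma_N$.

\noindent{\bf (M)} Maximizers. If $S(f,g)>g_0+g_\I\Gamma_N$, then $S(f,g)$ is attained. The strict inequality holds whenever $g\ge g_0f$, $g_\I>0$ and
\begin{equation}\label{second}
\liminf_{s\to\I}\ s^q\Big(\frac{g(s)}{g_\I\mu_f(s)}-1\Big)>-\theta_N.
\end{equation}
In particular, $S(f,\mu_f)>1+\Gamma_N$, and $S(f,\mu_f)$ is attained.
\end{thm}

For powers the condition becomes explicit.

\begin{cor}\label{power}
Let $f(s)=|s|^r$ with $r>0$. Let $g$ be even and continuous, with $g/f\to g_0$ as $s\to0$, $g\ge g_0f$, and
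\[
g(s)=e^{s^q}s^{-r/(N-1)}\big(1-(c+o(1))s^{-q}\big)\qquad(s\to\I).
\]
If $c<\theta_N-r^2/(2N)$, then $S(f,g)$ is attained. In particular, for every $N\ge3$ the best constant is attained in
\begin{equation}\label{exact}
\int_{\R^N}\frac1{|u|^q}\Big(e^{|u|^q}-\sum_{k=0}^{N-1}\frac{|u|^{qk}}{k!}\Big)dx\le S\|u\|_{L^N}^N\qquad(u\in X).
\end{equation}
\end{cor}

\begin{rem}
1) Part (B) assumes no monotonicity, continuity or growth condition. Since $\Gamma_N>N$, Theorem \ref{level} shows that the factor $100N$ in \eqref{AS} cannot be replaced by $N$.

2) Propositions \ref{moser} and \ref{imn}, and the unweighted exact growth conditions of \cite{MS,LLZ}, are special cases of Theorem \ref{main}. None of them is used in its proof. Proposition \ref{imn} is stated in \cite{IMN} for Borel $g$; conditions (1) and (3) include the local boundedness and the continuity that are then needed.

3) For $f=1_{\{s\neq0\}}$, part (L) and the last assertion of (M) are due to Carleson and Chang \cite{CC}; perturbations were studied in \cite{FOR,Th}. For $N=2$ and $f=s^2$ or $1_{\{s\ne0\}}$, the results of \cite{IMNS} go to higher order than \eqref{second} and show that $\theta_2=1$ is sharp. We do not prove nonexistence beyond $\theta_N$ in the other cases. For $r=N$ the bound on $c$ is $\frac N2\sum_{k=2}^{N-1}k^{-2}$. This is zero in the plane, in agreement with \cite{IMNS}, and positive for $N\ge3$.

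4) Part (B) is a ``weak type implies strong type'' principle, like Maz'ya's truncation method \cite{Maz}. Here the energy may not be increased by any factor, so we change the logarithmic radial variable instead of truncating. The exceptional sets in Section \ref{suff} play the role of the level sets in Adams' lemma \cite{Ad}. Section \ref{conc} follows the scheme of \cite{CC} and uses the Liouville profile, as in \cite{FOR}.
\end{rem}

Section \ref{nec} contains the reduction to one variable and the necessity of (1) and (3). In Section \ref{eval} we evaluate $\mu_f$. The sufficiency is proved in Section \ref{suff}, which is independent of Section \ref{eval}. Theorem \ref{level} is proved in Section \ref{conc}, and Section \ref{back} treats the special cases.

\section{Proof of the necessity of (1) and (3): plateau functions}\label{nec}

By splitting $u$ into its positive and negative parts, and reflecting $f$ and $g$, we may consider only $u\ge0$ and $h>0$.

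Let $W$ be the set of \emph{profiles}: nondecreasing, locally absolutely continuous $w:\R\to[0,\I)$ with $w(-\I)=0$ and energy $\int_\R(w')^Ndt\le1$. A profile defines a radial function $u(x)=w(t)$, where $e^{-t}$ is the volume of the ball of radius $|x|$. Then $\|\nabla u\|_{L^N}^N=\alpha_N^{N-1}\int(w')^Ndt$, so $u\in X$, and
\[
F(u)=F(w):=\int_\R f(w(t))e^{-t}dt.
\]
Conversely, by the P\'olya-Szeg\H o inequality \cite{BZ}, the symmetric decreasing rearrangement of any $0\le u\in X$ comes from a profile. It has the same $F$ and $G$. Translation in $t$ preserves the energy and multiplies $F$ and $G$ by a common factor.

H\"older's inequality gives
\begin{equation}\label{holder}
\big(w(t_2)-w(t_1)\big)^q\le(t_2-t_1)\Big(\int_{t_1}^{t_2}(w')^Ndt\Big)^{q-1},
\end{equation}
with equality when $w$ is affine on $[t_1,t_2]$.

Let $W_h$ be the set of profiles equal to $h$ on $[0,\I)$. Then
\begin{equation}\label{muW}
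\mu_f(h)=\inf_{w\in W_h}F(w).
\end{equation}
Indeed, let $u$ be admissible in \eqref{mu} and $V=|\{u\ge h\}|\ge1$. A translate of the profile of $\min(u_+,h)$ lies in $W_h$, and its cost is $f(h)+V^{-1}\int_{\{0<u<h\}}f(u)dx\le F(u)$. Moser's profile $\min\{h,h^{1-q}(t+h^q)_+\}$ belongs to $W_h$, so
\begin{equation}\label{trivial}
f(h)\le\mu_f(h)\le e^{h^q}\sup_{[0,h]}f.
\end{equation}

\begin{lem}\label{cpt}
Let $f$ be as in (C), and let $w_n\in W$ with $F(w_n)\le1$. A subsequence converges to some $w\in W$ uniformly on each half-line $(-\I,T]$, so the radial functions converge in measure. If $w\ne0$, there are $\beta'<1$ and $C$ such that $w_n(t)^q\le\beta't+C$ for all $t\ge0$ and all large $n$ in the subsequence.
\end{lem}

\begin{proof}
If $w_n(t)\ge\delta$, then $e^{-t}\inf_{s\ge\delta}f(s)\le1$. Hence $w_n(t)\to0$ as $t\to-\I$, uniformly in $n$. By \eqref{holder} the sequence is equicontinuous, and Ascoli's theorem applies. If $w(t_1)<w(t_2)$, then by \eqref{holder} the $w_n$ spend a fixed positive amount of energy on $[t_1,t_2]$. Applying \eqref{holder} on $[t_2,t]$ gives the last claim.
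\end{proof}

If (2) holds, then $g(h)\le G(u)\le SF(u)$ for every $u$ admissible in \eqref{mu}. Thus $A(f,g)\le S(f,g)$. If (1) fails, \eqref{muW} gives profiles with $G(w_n)>n^2F(w_n)$. After translation, $F(w_n)\le1/n$ and $G(w_n)\ge n$.

Now assume (4) for radial sequences. Let $s_n\to s>0$. Take a radial, Lipschitz, compactly supported $u$ with small energy which equals $s$ on a ball. Applying (4) to $(s_n/s)u$ gives $g(s_n)\to g(s)$.

Next suppose that $g(h_n)\ge2\delta\mu_f(h_n)$, where $\delta>0$ and $h_n\to0$ or $h_n\to\I$. Choose $w_n\in W_{h_n}$ with $F(w_n)\le2\mu_f(h_n)$, and translate it so that $F(w_n)=1$. The radial functions $u_n$ satisfy
\[
\int_{\{u_n=h_n\}}g(u_n)dx\ge\delta.
\]
If $h_n\to0$, then $u_n\to0$ uniformly, contradicting (4). If $h_n\to\I$, a subsequence converges in measure by Lemma \ref{cpt}, and $|\{u_n=h_n\}|\to0$. So $g(u_n)$ is not uniformly integrable, which again contradicts (4). Hence $g/\mu_f\to0$ at both ends. By \eqref{trivial}, $g$ is also continuous at $0$. This proves (3).

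\section{Evaluation of the optimal growth}\label{eval}

For subcritical $f$, \eqref{trivial} gives $\mu_f(h)/f(h)\to1$ as $h\to0$. The growth at infinity is governed by the behavior of $f$ near zero. We write $\asymp$ for two-sided bounds with constants depending on $N$ and $f$.

\begin{thm}\label{growth}
Let $f$ be subcritical.
\begin{enumerate}
\item[(i)] If $f(2s)\le Df(s)$ for $0<s\le1$, then $\mu_f(h)\asymp e^{h^q}f(h^{1-q})$ for $h\ge1$.
\item[(ii)] If $f(s)=|s|^r$ with $r>0$, then $\Lambda_{N,r}=\lim_{h\to\I}h^{r(q-1)}e^{-h^q}\mu_f(h)$ exists in $(0,\I)$. For each $\theta>r^2/(2N)$ and all large $h$,
\[
\mu_f(h)\le\Lambda_{N,r}\,h^{-r(q-1)}\exp(h^q+\theta h^{-q}).
\]
\item[(iii)] If $f(s)=\exp(-|s|^{-\sigma})$ with $\sigma>0$, then $\mu_f(h)\asymp\lambda e^{h^q-c\lambda}$ for $h\ge1$, where
\[
\lambda=\Big(\frac{h^{q-1}}\sigma\Big)^{\sigma/(\sigma+1)},\qquad c=\frac{N(\sigma+1)^2}{N+(N-1)\sigma}.
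\]
\end{enumerate}
\end{thm}

Throughout the proof, $\kappa=h^{q-1}$.

\begin{proof}[Proof of (i)]
By \eqref{holder}, every $w\in W_h$ satisfies $w(t)\ge s$ for $t\ge-(h-s)^q$. Hence
\begin{equation}\label{lower}
\mu_f(h)\ge f(s)e^{(h-s)^q}\ge f(s)e^{h^q-q\kappa s}\qquad(0<s\le h).
\end{equation}
The choice $s=1/\kappa$ gives the lower bound. Moser's profile gives
\[
\mu_f(h)\le e^{h^q}\int_0^\I f(\min(h,t/\kappa))e^{-t}dt.
\]
With $d=\log_2D$, we have $f(t/\kappa)\lesssim(1+t)^df(1/\kappa)$ for $t\le\kappa$. In particular $f(1/\kappa)\gtrsim\kappa^{-d}$. Since $\min(h,t/\kappa)\le t^{1/q}$, the integral over $t>\kappa$ is $O(e^{-(1-\beta)\kappa})$. So the whole integral is $O(f(1/\kappa))$.
\end{proof}

\begin{proof}[Proof of (ii)]
Put $\Psi(y)=\log\mu_f(y^{1/q})$ and $K(y)=y-\frac rN\log y+\theta/y$. By (i), $\Psi-K$ is bounded for $y\ge1$. It suffices to show that it is nondecreasing for large $y$.

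Write $k=K'(y)=1-\delta$, where $\delta=\frac r{Ny}+\frac\theta{y^2}$. Since $\theta>r^2/(2N)$, for large $y$ we have $k-k^N\ge(N-1)(\delta-\frac N2\delta^2)\ge\frac r{qy}$. Together with Young's inequality $qk\zeta\le1+(q-1)k^N\zeta^N$, this gives
\begin{equation}\label{hj}
K'(y)\big(q\zeta-(q-1)\zeta^N\big)\le1-\frac{r\zeta^N}{Ny}\qquad(\zeta\ge0).
\end{equation}

Let $y_1<y_2$ be large, $h=y_2^{1/q}$, and $w\in W_h$ with $F(w)<\I$. We may assume that $w$ has energy $1$, since passing to $w(at)$ with $a>1$ does not increase $F$. Where $w(t)>0$, define
\begin{gather*}
\e(t)=\int_{-\I}^t(w')^N,\qquad y(t)=w(t)^q\e(t)^{1-q},\\
U(t)=t+\log F\big(\min(w,w(t))\big)-\frac rN\log\e(t).
\end{gather*}
Truncating $w$ at time $t$, translating and multiplying by $\e(t)^{-1/N}$ shows that $U(t)\ge\Psi(y(t))$. Also $y(0)=y_2$ and $U(0)=\log F(w)$.

We claim that $y(t)=y_1$ for some $t<0$. Otherwise $y(t)>y_1$ for all $t\le 0$ with $w(t)>0$. Then \eqref{holder} gives $w(t-\tau)\ge w(t)/2$ for $\tau=2^{-q}y_1$. Hence $F(w)\ge e^{j\tau}2^{-jr}h^r$ for all integers $j\ge 0$, which is impossible for large $y_1$.

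Let $t_1$ be the last such time, and put $\zeta=yw'/w$. On $[t_1,0]$ we have $y\ge y_1$, $\e'/\e=\zeta^N/y$ and $y'=q\zeta-(q-1)\zeta^N$. The middle term of $U$ is nondecreasing, so \eqref{hj} gives
\[
U(0)-U(t_1)\ge\int_{t_1}^0\Big(1-\frac{r\zeta^N}{Ny}\Big)dt\ge K(y_2)-K(y_1).
\]
Taking the infimum over $w$, we obtain $\Psi(y_2)-K(y_2)\ge\Psi(y_1)-K(y_1)$.
\end{proof}

\begin{proof}[Proof of (iii)]
We may assume that $h$ is large. Put $s_0=\lambda^{-1/\sigma}$ and $b=(N-1)(\sigma+1)$. Then $\kappa s_0=\sigma\lambda$, $qb=N(\sigma+1)$ and $c=qb(\sigma+1)/(b+1)$. For $w\in W_h$, let $t(s)$ be the first time at which $w=s$. Then $F(w)=\int_0^he^{-t(s)}f'(s)ds$.

For the lower bound we use the Gibbs inequality; see \cite{LS} for its use on Moser's functional. Let $P(s)=\min\{1,(s/s_0)^{qb}\}$. By Jensen's inequality,
\[
\log F(w)\ge\int_0^{s_0}(-t(s))\,dP+\int_0^{s_0}\log\frac{f'}{P'}\,dP.
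\]
The substitution $s=s_0x$ shows that the second term is $\log\lambda-\frac{qb}{b+1}\lambda+O(1)$. By Fubini and H\"older, the first term is
\[
\int_{-\I}^0P(w)dt\ge\Big(\int_0^hP^{1/q}ds\Big)^q=\Big(h-\frac{bs_0}{b+1}\Big)^q\ge h^q-\frac{qb}{b+1}\sigma\lambda.
\]
Adding the two gives the lower bound.

For the upper bound, choose $w$ so that $e^{-t(s)}f'(s)$ is constant on $(0,s_0)$. There $t'(s)=\sigma s^{-\sigma-1}(1+O(1/\lambda))$, so this part has energy
\[
\e=\int_0^{s_0}t'(s)^{1-N}ds=\frac{s_0}{(b+1)h}\big(1+O(1/\lambda)\big).
\]
Continue affinely up to the height $h$, with energy $1-\e$. This takes the time
\[
\ell=(h-s_0)^q(1-\e)^{1-q}=h^q-(c-1)\lambda+O(1),
\]
and $t'(s)=\kappa+O(s_0)$ on $(s_0,h)$. Since $(\log f')'\le\sigma s^{-\sigma-1}$, the logarithmic derivative of $e^{-t(s)}f'(s)$ is at most $Cs_0$ on $(s_0,2s_0)$, and at most $-\kappa/4$ on $(2s_0,h)$. Therefore
\[
F(w)\lesssim e^\ell f'(s_0)(s_0+1/\kappa)\lesssim\lambda e^{\ell-\lambda}\asymp\lambda e^{h^q-c\lambda}.\qedhere
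\]
\end{proof}

\section{Proof of (2) and (4) of Theorem \ref{main}}\label{suff}

Fix a nonzero $w\in W$ with $F(w)<\I$, and put $\phi(t)=f(w(t))e^{-t}$. To bound $\mu_f(w(\tau))$ we build a competitor which reaches the height $w(\tau)$ sooner than $w$ does. It runs faster just before time $\tau$. The extra energy is taken from the part of $w$ after $\tau$, or is saved by running more slowly where $w$ spends the most. This works unless $\tau$ lies in a small set.

For $\lambda>0$ define
\[
m(\tau)=\int_{\tau-\lambda}^\tau(w')^Ndt,\qquad R(\tau)=\int_\tau^\I(w')^Ndt.
\]
The function $m$ is continuous and vanishes at $\pm\I$, so it has a maximum $m^*=m(\tau^*)>0$. The exceptional set is
\[
\Omega_\lambda=\{\tau\in\R:\ 11m(\tau)>m^*+4R(\tau)\}.
\]

\begin{lem}\label{bad}
We have $|\Omega_\lambda|\le39\lambda$.
\end{lem}

\begin{proof}
On $\Omega_\lambda$ we have $m>m^*/11$ and $R\le\frac52m^*$. In particular $\Omega_\lambda$ is bounded. If it is not empty, let $\tau_0$ be its infimum. Then $R(\tau_0)\le\frac52m^*$ and
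\[
\frac{m^*}{11}|\Omega_\lambda|\le\int_{\tau_0}^\I m\,d\tau\le\lambda\big(m(\tau_0)+R(\tau_0)\big)\le\frac72\lambda m^*.\qedhere
\]
\end{proof}

\begin{lem}\label{good}
If $\tau\notin\Omega_\lambda$ and $w(\tau)>0$, then
\[
\mu_f(w(\tau))e^{-\tau}\le\phi(\tau)+\frac{N-1}N\int_{-\I}^\tau\phi(t)e^{-(\tau-t)/N}dt+\frac54e^{-\lambda/(2N)}F(w).
\]
\end{lem}

\begin{proof}
Let $I=(\tau-\lambda,\tau)$ and $J=(\tau^*-\lambda,\tau^*)\cap(-\I,\tau-\lambda)$. Put $a=1-\frac1N$ on $I$, $a=1+\frac1{2N}$ on $J$, and $a=1$ elsewhere. Define $v$ by
\[
v\Big(-\int_t^\tau a\Big)=w(t)\quad(t\le\tau),\qquad v=w(\tau)\ \text{ on }[0,\I).
\]
We have $a^{1-N}<3$ on $I$, and $a^{1-N}\le\frac45$ on $J$ by Bernoulli's inequality. Moreover $\int_J(w')^N\ge m^*-m(\tau)-R(\tau)$. Hence
\begin{align*}
\int_\R(v')^N=\int_{-\I}^\tau(w')^Na^{1-N}dt&\le1-R(\tau)+2m(\tau)-\frac15\int_J(w')^N\\
&\le1+\frac15\big(11m(\tau)-m^*-4R(\tau)\big)\le1.
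\end{align*}
Thus $v\in W_{w(\tau)}$, and a change of variables gives
\[
\mu_f(w(\tau))e^{-\tau}\le F(v)e^{-\tau}=\phi(\tau)+\int_{-\I}^\tau\phi(t)a(t)\exp\Big(-\int_t^\tau(1-a)\Big)dt.
\]
For $t\in I$, the integral $\int_t^\tau(1-a)$ equals $(\tau-t)/N$. For $t\le\tau-\lambda$, it is at least $\frac\lambda N-\frac{|J|}{2N}\ge\frac\lambda{2N}$. Since $a\le\frac54$, the lemma follows.
\end{proof}

\begin{proof}[Proof of (2)]
We may assume $g\le\mu_f$. Let $\rho(\tau)$ be the positive part of
\[
g(w(\tau))e^{-\tau}-\phi(\tau)-\frac{N-1}N\int_{-\I}^\tau\phi(t)e^{-(\tau-t)/N}dt.
\]
By Fubini, $G(w)\le NF(w)+\int\rho\,d\tau$. The function $\rho$ does not depend on $\lambda$, and the two lemmas give
\[
\big|\{\rho>\tfrac54e^{-\lambda/(2N)}F(w)\}\big|\le39\lambda\qquad\text{for every }\lambda>0.
\]
Letting $\lambda\to0$ shows that $\rho\le\frac54F(w)$ almost everywhere. The layer cake formula then yields
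\[
\int_\R\rho\,d\tau\le\frac54F(w)\int_0^\I39\lambda\,e^{-\lambda/(2N)}\frac{d\lambda}{2N}=\frac{195}2NF(w).
\]
Hence $G(w)\le100NF(w)$.
\end{proof}

\begin{proof}[Proof of (4)]
Let $\chi:\R\to[0,1]$ be continuous, equal to $1$ for $\delta\le|s|\le1/\delta$, and supported in $\delta/2\le|s|\le2/\delta$. By (3) and \eqref{AS}, the integral of $((1-\chi)g)(u_n)$ tends to $0$ as $\delta\to0$, uniformly in $n$. By Fatou's lemma the same is true for $u$.

The function $\chi g$ is bounded and uniformly continuous. The difference $(\chi g)(u_n)-(\chi g)(u)$ vanishes outside $\{|u_n|\ge\delta/2\}\cup\{|u|\ge\delta/2\}$, whose measure is bounded in $n$. It tends to $0$ in measure, hence in $L^1$.
\end{proof}

\section{Concentration level and maximizers}\label{conc}

In this section $f$ is subcritical. Let $W^0$ be the set of profiles vanishing on $(-\I,0]$. By \eqref{holder}, $\psi(t)^q\le t$ for $\psi\in W^0$ and $t\ge0$. We use one published result.

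\begin{prop}[\cite{CC}, see also \cite{FOR}]
If $\psi_n\in W^0$ and $\int_0^T(\psi_n')^Ndt\to0$ for every $T>0$, then $\limsup\int_0^\I e^{\psi_n^q-t}dt\le1+\Gamma_N$.
\end{prop}

It implies
\begin{equation}\label{cc}
\lim_{L\to\I}\ \sup_{\psi\in W^0}\int_{\{\psi>L\}}e^{\psi^q-t}dt\le\Gamma_N.
\end{equation}
To see this, take $\psi_n\in W^0$ and $L_n\to\I$, and note that $\{\psi_n>L_n\}\subset(L_n^q,\I)$. If the proposition applies, we subtract the integral over $(0,L_n^q)$, which is at least $1-o(1)$. If it does not, then \eqref{holder} gives $\psi_n^q\le\beta't+C$ with $\beta'<1$ along a subsequence, and the integrals in \eqref{cc} tend to $0$.

To pass from $W^0$ to $W$, we cut profiles at height $1$. For $0<\e<1$ and $y\ge0$ put
\begin{gather*}
M(\e)=\inf\Big\{F(v):\ v\in W_1,\ \int(v')^N\le\e\Big\},\\
\Phi(y)=\inf_{0<\e<1}\big\{\log M(\e)+(1-\e)^{1-q}y\big\}.
\end{gather*}
Then $\Phi$ is concave and $\Phi(y)-y$ is nondecreasing. An affine test profile and \eqref{holder} give
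\[
\max\big\{f(1),\ f(\tfrac12)\exp(2^{-q}\e^{1-q})\big\}\le M(\e)\le f(1)\exp(\e^{1-q}).
\]
For $y=(h-1)^q$ with $h>1$, the choice $\e=1/h$ yields
\begin{equation}\label{Phi}
\log f(1)+y\le\Phi(y)\le\log f(1)+h^q.
\end{equation}
If $\e$ realizes $\Phi(y)$ up to an error at most $1$, then $(q-1)\e y\le h^q-y+1$. For large $h$ it follows that
\begin{equation}\label{eps}
\e\lesssim1/h,\qquad\log M(\e)\gtrsim h^{q-1}.
\end{equation}
Finally, if $v\in W_1$ has energy at most $\e$ and $\psi\in W^0$, then
\begin{equation}\label{glue}
w=v+(1-\e)^{1/N}\psi\in W,\qquad F(w)\le F(v)+C_f,
\end{equation}
where $C_f=\int_0^\I f(1+t^{1/q})e^{-t}dt<\I$.

\begin{lem}\label{upper}
With $y=(h-1)^q$, we have $e^{\Phi(y)}\le\mu_f(h)\le(1+o(1))e^{\Phi(y)}$ as $h\to\I$. Moreover,
\begin{equation}\label{tail}
\lim_{L\to\I}\ \sup_{w\in W,\ F(w)\le1}\int_{\{w>L\}}\mu_f(w)e^{-t}dt\le\Gamma_N.
\end{equation}
\end{lem}

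\begin{proof}
Let $w\in W$ take values above $1$. Choose $t_0$ with $w(t_0)=1$, and put
\[
\e=\int_{-\I}^{t_0}(w')^N,\qquad\psi(t)=(1-\e)^{-1/N}(w(t_0+t)-1)_+.
\]
Then $0<\e<1$, $\psi\in W^0$ and $M(\e)\le e^{t_0}F(w)$. By the definition of $\Phi$,
\begin{equation}\label{cut}
e^{\Phi((w(t_0+t)-1)^q)}\,e^{-t_0-t}\le F(w)\,e^{\psi(t)^q-t}\qquad(t\ge0).
\end{equation}
For $w\in W_h$ and $t=-t_0$, this gives $e^{\Phi(y)}\le F(w)$, which is the lower bound.

For the upper bound, let $\e$ realize $\Phi(y)$ up to $1/h$, and put $\ell=(1-\e)^{1-q}y$. In \eqref{glue} take $\psi=\ell^{-1/N}\min(t_+,\ell)$. Then $w=h$ for $t\ge\ell$, so $\mu_f(h)\le e^\ell(M(\e)+C_f)$. By \eqref{eps}, this is $(1+o(1))e^{\Phi(y)}$.

Now \eqref{tail} follows by integrating \eqref{cut} and using \eqref{cc}, since $w>L$ implies $\psi>L-1$.
\end{proof}

\begin{lem}\label{test}
There are $h_n\to\I$ and $w_n\in W$ with $F(w_n)=1$, whose radial functions tend to $0$ in measure, such that
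\[
\int_{\{|w_n-h_n|\le1\}}\mu_f(w_n)e^{-t}dt\ge\Gamma_N\big(1+(\theta_N-o(1))h_n^{-q}\big).
\]
\end{lem}

\begin{proof}
First we find an interval on which $\Phi$ is almost affine. Let $Y\to\I$ and $Z=\log^3Y$. By concavity and \eqref{Phi}, the difference quotients of $\Phi$ on $[Y,\I)$ lie in $[1,1+CY^{-1/q}]$. The second differences
\[
2\Phi(y)-\Phi(y-Z)-\Phi(y+Z),\qquad y=Y+jZ,\quad1\le j\le Y/Z,
\]
are nonnegative, and their sum telescopes to at most $CZY^{-1/q}$. So one of them is $O(Z^2Y^{-1-1/q})=o(1/Y)$. Fix that $y\in[Y,2Y]$, and let $\e$ realize $\Phi(y)$ up to $Y^{-2}$. Put
\[
h=1+y^{1/q},\qquad z=(1-\e)^{1-q},\qquad T=zy,
\]
so that $T/h^q\to1$ by \eqref{eps}. The function $y'\mapsto\log M(\e)+zy'-\Phi(y')$ is convex and nonnegative, and the sum of its values at $y\pm Z$ is $o(1/Y)$. Hence
\begin{equation}\label{affine}
\Phi(y')\ge\log M(\e)+zy'-o(1/T)\qquad(|y'-y|\le Z).
\end{equation}

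Next we choose the upper part of the profile. Let
\[
p(\xi)=\frac1{1+e^{\xi/(N-1)}},\qquad B(\xi)=\int_\xi^\I p=-(N-1)\log(1-p(\xi)).
\]
Define $\psi\in W^0$ by $\psi'(t)=c_Tp(t-T)$ for $t>0$, with $c_T$ chosen so that the energy is $1$. Taking $p$ as the variable gives $\int_\R(p-p^N)d\xi=(N-1)H=:\eta$. Up to errors exponentially small in $T$, we therefore have $c_T^{-N}=T-\eta$ and $\psi(T+\xi)=c_T(T-B(\xi))$. Expanding $(T-B)^q(T-\eta)^{1-q}$ gives, uniformly for $|\xi|\le\log^2T$,
\begin{equation}\label{expand}
\psi(T+\xi)^q=T+H-qB+\frac{q(q-1)}{2T}(B-\eta)^2+o(1/T).
\end{equation}

Define $w$ by \eqref{glue}, with $F(v)\le M(\e)+1$. By \eqref{eps}, $F(w)\le M(\e)(1+o(1/T))$. At the times $t=T+\xi$ with $|\xi|\le\log^2T$, we have $(w-1)^q=\psi^q/z=y+O(\log^2T)$, and in particular $|w-h|\le1$. Lemma \ref{upper}, \eqref{affine} and \eqref{expand} give there
\[
\frac{\mu_f(w)e^{-t}}{F(w)}\ge\Gamma_N\,e^{-\xi-qB}\Big(1+\frac{q(q-1)}{2T}(B-\eta)^2-o(1/T)\Big).
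\]
Now $e^{-\xi-qB}d\xi=|d(p^{N-1})|$ is a probability measure with exponentially decaying tails. Under it, $B/(N-1)=-\log(1-p)$ is distributed as the maximum of $N-1$ independent standard exponential variables. This maximum has mean $H$ and variance $\sum_{k<N}k^{-2}$. Since $q(q-1)(N-1)^2=N$, integration over $|\xi|\le\log^2T$ gives the lower bound $\Gamma_N(1+(\theta_N-o(1))/T)$.

Finally, translate $w$ so that $F(w)=1$. Its energy below height $1$ is at most $\e\to0$. For $0<s<1$, \eqref{holder} shows that the radial function satisfies
\[
|\{u\ge s\}|\le f(s/2)^{-1}\exp\big(-(s/2)^q\e^{1-q}\big)\to0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{level}]
As $f$ and $g$ are even, we may work with the profiles of $|u|$. By Theorem \ref{main}, $S=S(f,g)$ is finite.

Let $F(u_n)\le1$ and $u_n\to0$ in measure. Split $G(u_n)$ according to $|u_n|\le\delta$, $\delta<|u_n|\le L$ and $|u_n|>L$. The first part is at most $\sup_{(0,\delta]}g/f$. The second tends to $0$. The third is controlled by \eqref{tail}. Letting $\delta\to0$ and $L\to\I$ gives $\limsup G(u_n)\le g_0+g_\I\Gamma_N$.

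By \eqref{holder} we also have
\[
\int_{\{|u_n|>\delta\}}f(u_n)dx\le|\{|u_n|>\delta\}|\int_0^\I f(\delta+t^{1/q})e^{-t}dt\to0.
\]
So for the sequence of Lemma \ref{test}, the first part has lower limit at least $\inf_{(0,\delta]}g/f$, and the third has lower limit at least $g_\I\Gamma_N$. This proves (L).

Suppose that $S>g_0+g_\I\Gamma_N$. Take $w_n\in W$ with $F(w_n)=1$ and $G(w_n)\to S$. Lemma \ref{cpt} gives a limit $w$, which is nonzero by (L), and $F(w)\le1$ by Fatou's lemma. The function $\tilde g=g-g_0f$ is continuous on $[0,\I)$. It is $o(f)$ at $0$, and it is $O(e^{s^q})$ by Lemma \ref{upper} and \eqref{Phi}.

By Lemma \ref{cpt} and dominated convergence, $\tilde g(w_n)e^{-t}$ converges in $L^1(-T,\I)$ for each $T$. Its norm in $L^1(-\I,-T)$ tends to $0$ as $T\to\I$, uniformly in $n$, because $\tilde g=o(f)$. Therefore
\[
G(w)-g_0F(w)=S-g_0\ge(S-g_0)F(w),
\]
and $w$ is a maximizer.

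Now assume $g\ge g_0f$, $g_\I>0$ and \eqref{second}. By \eqref{lower} with $s=1$, the ratio $f/\mu_f$ decays faster than any power. So there is $\theta<\theta_N$ such that $\tilde g\ge g_\I(1-\theta h^{-q})\mu_f$ on $[h-1,h+1]$ for large $h$. Since $\tilde g\ge0$, the sequence of Lemma \ref{test} satisfies, for large $n$,
\[
G(w_n)-g_0\ge g_\I\Gamma_N(1-\theta h_n^{-q})\big(1+(\theta_N-o(1))h_n^{-q}\big)>g_\I\Gamma_N.
\]

It remains to check that $g=\mu_f$, extended by $g(0)=0$, satisfies the hypotheses. By \eqref{trivial}, $g_0=g_\I=1$ and $g\ge f$, so only continuity is in question. Truncation shows that $\mu_f$ is nondecreasing on $(0,\I)$. Let $h<h'$ lie in a compact subset of $(0,\I)$, and let $w\in W_h$ with $F(w)\le2\mu_f(h)$. Choose $t_1$ with $w(t_1)=h/2$. Then $|t_1|$ is bounded, because $f(h/2)e^{-t_1}\le F(w)$.

Stretch the graph of $w$ to the right of $(t_1,h/2)$, vertically by $k=(2h'-h)/h$ and horizontally by $k^q$. This preserves the energy. The new profile equals $h'$ for $t\ge(k^q-1)|t_1|$, and its cost is at most $(1+o(1))F(w)$ as $h'-h\to0$, uniformly in $h$ and $w$. Hence $\mu_f(h')\le(1+o(1))\mu_f(h)$.
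\end{proof}

\section{From a general lower order term to the special cases}\label{back}

For $f=1_{\{s\ne0\}}$, \eqref{trivial} and \eqref{lower} give $\mu_f(h)=e^{|h|^q}$. Thus (B) gives Proposition \ref{moser} with $C_N=100N$. Proposition \ref{example} follows from (B) and Theorem \ref{growth}(iii) with $N=2$ and $\sigma=1$.

For $f=|s|^r$ with any $r>0$, we have $\mu_f(h)\asymp|h|^r$ for $|h|\le1$, and $\mu_f(h)\asymp e^{|h|^q}|h|^{-r/(N-1)}$ for $|h|\ge1$. Hence (B) contains the exact growth conditions of \cite{IMN,MS,LLZ}.

Let $N=r=2$. Radial sequences converging weakly in $H^1(\R^2)$ converge in measure, by Rellich's theorem and the radial Sobolev inequality. So (C) gives the sufficiency in the second part of Proposition \ref{imn}. The sequences of Section \ref{nec} give the necessity, because they tend to $0$. Indeed, when $h_n\to\I$ they reach the height $h_n$ by the time $h_n^2+C$, which by Lemma \ref{cpt} excludes a nonzero limit.

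Finally, in Corollary \ref{power} we have $g_\I=1/\Lambda_{N,r}$ by Theorem \ref{growth}(ii), so the concentration level is $g_0+\Gamma_N/\Lambda_{N,r}$. For $N=r=2$, the value $\Lambda_{2,2}=e^{2\gamma-1}$ from \cite{IMNS}, with $\gamma$ Euler's constant, gives their level $e^{2-2\gamma}$ when $g_0=0$. For every $\theta>r^2/(2N)$, Theorem \ref{growth}(ii) also gives
\[
\frac{g(s)}{g_\I\mu_f(s)}\ge1-(c+\theta+o(1))s^{-q}.
\]
Hence \eqref{second} holds if $c+r^2/(2N)<\theta_N$. In \eqref{exact} we have $r=N$, $c=0$ and $g(s)=\sum_{k\ge N}|s|^{q(k-1)}/k!\ge|s|^N/N!$, with $g_0=1/N!$. Since $\theta_N>N/2$ for $N\ge3$, the corollary follows.

\end{document}
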